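\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Hol}{\operatorname{Holant}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title{\bf Fine-Grained Classification of the Eight-Vertex Model\\ and a Gap Theorem for Holant Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
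\maketitle

\begin{abstract}
Cai and Fu proved that every eight-vertex model is either tractable or \#P-hard. We determine the exponential cost of each hard case on graphs of cutwidth $\omega$. Under \#SETH, the optimal base of the exponential in $\omega$ is $\sqrt2$ for an explicit family of weights and $2$ for all others. Under \#ETH, there is one constant $c>0$, independent of the weights, such that no hard case is solvable in time $O(2^{cn})$ on $n$ vertices. The lower bounds $\sqrt2$ and $2^{cn}$ extend to all hard complex-valued Holant problems on every finite domain, with $c$ depending only on the domain size and the maximum arity.
\end{abstract}

\section{Introduction}

The question studied here arises both in statistical physics and in the classification of counting problems. The eight-vertex model sums over the orientations of a 4-regular graph in which all in-degrees are even, with a weight for each of the eight local configurations. The standard exact method is the transfer matrix. It sweeps across the graph and stores $2^\omega$ numbers when $\omega$ edges are cut. We ask for which weights this can be improved.

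Cai and Fu~\cite{CF}, extending the six-vertex dichotomy of Cai, Fu and Xia~\cite{CFX}, found the weights that admit a polynomial-time algorithm and proved \#P-hardness for the rest. Their theorem has been extended to planar graphs~\cite{FCST}, to any signature of arity four~\cite{HF}, and to all complex-valued Boolean Holant problems~\cite{LMW}. Zhou~\cite{Zhou} recently obtained a dichotomy on every finite domain. These theorems use polynomial-time reductions, which do not determine the cost of a hard case.

Tight bounds under the counting exponential time hypothesis (\#ETH) are known for the permanent, the Tutte polynomial and Boolean \#CSP~\cite{Dell,Cur,BDR,Liu}. Optimal bases with respect to cutwidth are known, under the strong hypothesis (\#SETH), for problems such as counting perfect matchings and general factors~\cite{CM,MSS}.

We show that the hard eight-vertex models fall into exactly two classes. In one, the edges form closed strands that each carry one bit, and the optimal base is $\sqrt2$. In the other, the base $2$ of the transfer matrix is optimal. We also prove a gap theorem: no Holant problem on any finite domain has a base strictly between $1$ and $\sqrt2$. In terms of the number of vertices, the exponents of the hard eight-vertex models are bounded away from zero, however close the weights are to a tractable point.

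The gap theorem uses the algorithmic side of Zhou's dichotomy. Zariski closures of gadgets, their Lie algebras, balanced tensors and the pinning of a shared index all appear in~\cite{Zhou}. The hardness proof there ends in a nonnegative matrix problem or a planar Tutte evaluation, so we need a different one. Our main new tool is a cumulant argument that turns any continuous interaction between two wires into a full algebra of gates. An entropy argument shows that single edges can serve as these wires; a single-wire witness of hardness is also obtained in~\cite{Refl}. A compactness argument then makes the exponent uniform. We also use Curticapean's block interpolation~\cite{Cur}, the grouping of variables from~\cite{LMS}, and the idea of encoding at rate close to one with exchange operators~\cite{KBLW}.

\section{Preliminaries}

\subsection{Background}

Let $\cF$ be a finite set of signatures on a domain of size $q\ge2$. A signature grid $\Omega$ is a multigraph with a signature $f_v\in\cF$ and an ordering of the incident edge ends at each vertex $v$. The problem $\Hol(\cF)$ asks for $\Hol_\Omega=\sum_\sigma\prod_v f_v(\sigma|_{E(v)})$, where $\sigma$ ranges over the edge assignments. Statements about running time concern algebraic signatures. Structural statements allow arbitrary complex entries.

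A \emph{layout} is a linear order of the vertices. Its \emph{width} is the largest number of edges between a prefix and its complement. Let $\beta(\cF)$ be the infimum of all $B\geq1$ such that $\Hol(\cF)$ is computable in time $B^\omega n^{O(1)}$, given an $n$-vertex grid with a layout of width $\omega$. The transfer matrix gives $\beta(\cF)\le q$.

\#SETH says that for every $\delta>0$ there is a $k$ such that \#$k$-SAT on $N$ variables is not solvable in time $O((2-\delta)^N)$. By the counting sparsification lemma~\cite{Dell}, for all $k$ and $\epsilon>0$ a $k$-CNF formula can be split in time $2^{\epsilon N}N^{O(1)}$ into $k$-CNF formulas with $O(N)$ clauses whose solution sets partition its own. Hence \#ETH is equivalent to the existence of $c_0>0$ such that \#3-SAT with $N$ variables and $M$ clauses is not solvable in time $O(2^{c_0(N+M)})$. Either hypothesis implies $\mathrm{FP}\ne\#\mathrm P$.

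The eight-vertex model is $\Hol(\ne_2\mid f)$, in which the two ends of each edge take opposite bits and
\[
M(f)=M_{x_1x_2,x_3x_4}(f)=\mat{a&0&0&b\\0&c&d&0\\0&w&z&0\\y&0&0&x}.
\]
A holographic transformation turns it into an ordinary Holant problem on the same graph. We write $\beta(f)$ for its base. The three ways to split the variables into two pairs give the three \emph{flattenings} of $f$.

We call $(a,x)$ the outer pair and $(b,y),(c,z),(d,w)$ the inner pairs. A pair is \emph{full}, \emph{half} or \emph{empty} if it has two, one or no nonzero entries. Permuting the variables can reorder the inner pairs arbitrarily and can reverse any two of them~\cite{CF}. Sources and sinks are equal in number, so $\Hol_\Omega$ depends on the outer pair only through $ax$. We therefore assume throughout that $a=x$.

\subsection{Gadget Construction}

We allow several \emph{wire types}, each a finite-dimensional Hilbert space. A \emph{bundle} is a tensor product of wire types and their duals. A signature is a vector in a bundle, and an edge contracts a port $V$ with a port $V^*$ of the same type. An ordinary Holant problem has one type, identified with its dual by $=_2$ or $\ne_2$. Splitting the ports into two groups makes a signature an operator. Its \emph{adjoint} is the conjugate vector in the dual bundle.

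A $\cG$-gate is a grid over $\cG$ with dangling edges, possibly including bare wires. In each bundle, take the Zariski closure of the scalar multiples of the signatures of $\cG$-gates. These sets form the \emph{clone} $\cC(\cG)$. It is closed under limits and, by multilinearity, under gadget construction. Its defining equations are homogeneous, so for $h\ne0$,
\begin{equation}\label{eq:clone}
h\in\cC(\cG)\iff h^{\otimes k}\in\operatorname{span}\{g^{\otimes k}: g\text{ is a $\cG$-gate}\}\text{ for all }k\ge1.
\end{equation}
The \emph{support} of a positive semidefinite operator is its image. Powers and logarithms are taken on the support.

\begin{lemma}\label{lem:powers}
Let $\cC$ be a clone. If $M\in\cC$ is positive semidefinite, then $M^t\in\cC$ for all $t\in\mathbb C$. This includes the support projector $M^0$. If the projector onto $W$ is in $\cC$, then $\cC\cap\mathrm{GL}(W)$ is an algebraic group.
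\end{lemma}
\begin{proof}
A polynomial evaluated at $M^t$ has the form $\sum_i c_i\mu_i^t$ with distinct $\mu_i>0$. If it vanishes at all positive integers, then all $c_i$ are zero. The last claim holds because a Zariski closed submonoid of $\mathrm{GL}(W)$ is a group.
\end{proof}

\subsection{Interpolation}

An \emph{expansion} over $\cG$ is a formal sum $\sum_j m_j(\lambda)\Hol_{\Omega_j}$. Here the $\Omega_j$ are $\cG$-grids with layouts, and the $m_j$ are monomials in a fixed finite list of variables $\lambda$. Its \emph{size} is the maximum of the vertex numbers of the grids and the degrees of the monomials. Its \emph{width} is the maximum width of the layouts. Closed bare wires are absorbed into the monomials.

\begin{definition}
Write $\mathcal H\preceq\cG$ if for every $\epsilon>0$ there are a constant $C$, complex values for $\lambda$, and an algorithm with the following property. Given an $\mathcal H$-grid with $n$ vertices and width $\omega$, it outputs in time $O(2^{\epsilon n})$ an expansion over $\cG$ with the same value, size at most $Cn$, and width at most $\omega+C$.
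\end{definition}

The algorithm handles only names of signatures and variables, so the entries need not be algebraic. The relation is transitive: apply the second reduction with $\epsilon/C$.

\begin{lemma}\label{lem:block}
If $\mathcal H\subseteq\cC(\cG)$ is finite, then $\mathcal H\preceq\cG$.
\end{lemma}
\begin{proof}
Let $D$ bound the dimensions of the bundles of $\mathcal H$. By \eqref{eq:clone}, for $h\in\mathcal H$ and $j\le k$, the symmetric tensor $h^{\otimes j}$ is a combination of at most $(k+1)^D$ powers $g^{\otimes j}$ of gates. Split the occurrences of each $h$ into blocks of size $k$ and at most one smaller block, and expand every block. This gives at most $(k+1)^{D(n/k+|\mathcal H|)}$ terms, which is $O(2^{\epsilon n/2})$ for a large constant $k$. In each term, every vertex is replaced by a gate from a fixed finite list. Placing the vertices of each gate consecutively adds a constant to the width.
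\end{proof}

\begin{lemma}\label{lem:pin}
Suppose $\cG$ is closed under adjoints and $\Pi=\sum_iP_i\otimes P_i\in\cC(\cG)$, where the $P_i$ are nonzero mutually orthogonal projectors on a bundle $X$. Then $\cG\cup\{P_1\}\preceq\cG$.
\end{lemma}
\begin{proof}
Given $\Omega$, run an extra bundle $X$ past the occurrences of $P_1$ in layout order. Replace each occurrence by a copy of $\Pi$ whose second factor acts on this bundle. With its two ends open, we get an operator $B$ on $X$ such that $\tr(BP_1)=\tr(P_1)\Hol_\Omega$. The span of the $\cG$-gates in $\End(X)$ contains $B$ and $B^*$. Hence $\tr(BP_1)=\tr(BQ)$, where $Q$ is the orthogonal projection of $P_1$ onto this span. The operator $Q$ is a fixed combination of gates, and the extra bundle adds a constant to the width. Thus $\cG\cup\{P_1\}\preceq\cG\cup\{\Pi\}\preceq\cG$.
\end{proof}

\subsection{Known Dichotomies}

The classes $\mathscr P,\mathscr A,\mathscr L$ are defined in~\cite{CF}. We only need that a function $\mathfrak i^{Q}$ on the even-weight strings is in $\mathscr A$ when $Q$ is an integer quadratic polynomial with even cross terms.

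\begin{theorem}[Cai and Fu~\cite{CF}]\label{thm:CF}
$\Hol(\ne_2\mid f)$ is in $\mathrm{FP}$ in the following cases and is \#P-hard otherwise:
\begin{itemize}
\item $a=0$, and either $f\in\mathscr P\cup\mathscr A$ or no inner pair is full;
\item $a\ne0$, and $f$ is $\mathscr P$-, $\mathscr A$- or $\mathscr L$-transformable.
\end{itemize}
\end{theorem}

We call $f$ \emph{hard} if it is outside this list.

A \emph{state} is a positive semidefinite operator of trace one, and its \emph{marginals} are its partial traces. Following~\cite{Zhou}, a state $\rho$ on $X\otimes Y$ is \emph{matched} if the supports of its two marginals have orthogonal decompositions $\bigoplus_iA_i\otimes B_i$ and $\bigoplus_iA_i^*\otimes C_i$ such that
\begin{equation}\label{eq:matched}
\rho=\bigoplus_i p_i\,|\sqrt{\eta_i}\rangle\langle\sqrt{\eta_i}|\otimes\mu_i\otimes\nu_i .
\end{equation}
Here $p_i>0$, and $\eta_i,\mu_i,\nu_i$ are positive definite states on $A_i,B_i,C_i$. The notation $|K\rangle$ means the matrix $K$ regarded as a vector.

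View a signature $F$ of arity four as an element of $\End(V_1)\otimes\End(V_2)$, where $V_1,V_2$ are two types, both copies of $\mathbb C^q$. Let $\widehat F$ have minimum norm in the closure of its orbit under conjugation by $\mathrm{GL}(V_1)\times\mathrm{GL}(V_2)$. Restrict each type to the subspace on which $\widehat F$ is supported. We say that $F$ \emph{fails} if $\widehat F\ne0$ and $\cC(\widehat F)$ contains an unmatched state on $X\otimes Y$ for some bundles $X,Y$. Values of typed grids are continuous and constant on the orbit, so $\{\widehat F\}\preceq\{F\}$.

\begin{theorem}[Zhou~{\cite[Theorems 1.3--1.5, Corollary 1.8]{Zhou}}]\label{thm:Zhou}
For each $q$, the failing signatures form a Zariski open subset of $\mathbb C^{q^4}$, and there is a constant $e_q$ with the following property. Let $\cF$ be a finite set of algebraic signatures of arity at most $r$, where $r\ge4$. If no $\cF$-gate of arity four fails, then $\Hol(\cF)\in\mathrm{FP}$. Otherwise $\Hol(\cF)$ is \#P-hard, and some failing gate has at most $r^{e_q}$ vertices.
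\end{theorem}

\section{Main Theorems and Proof Outline}

For nonzero $\zeta,t_1,\dots,t_4$, let $[\zeta;t_1,t_2,t_3,t_4]$ denote the signature that equals $\zeta^{x_1\oplus x_2}\prod_it_i^{x_i}$ on strings of even weight and is zero elsewhere.

\begin{definition}
The signature $f$ is \emph{two-strand} if at least two of its four pairs are empty, or if, up to a scalar and a permutation of the variables, $f=[\zeta;t_1,t_2,t_3,t_4]$ with $t_1^2=t_2^2=t_3^2=t_4^2$.
\end{definition}

\begin{theorem}\label{thm:main}
Under \#SETH, every eight-vertex signature $f$ with algebraic entries satisfies
\[
\beta(f)=\begin{cases}
1&\text{if $f$ is listed in Theorem~\ref{thm:CF}},\\
\sqrt2&\text{if $f$ is hard and two-strand},\\
2&\text{if $f$ is hard and not two-strand}.
\end{cases}
\]
Under \#ETH, there is an absolute constant $c_*>0$ such that for no hard $f$ is $\Hol(\ne_2\mid f)$ computable in time $O(2^{c_*n})$.
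\end{theorem}

\begin{theorem}\label{thm:gap}
Let $\cF$ be a finite set of algebraic complex-valued signatures on a domain of size $q$, of arity at most $r$, where $r\ge4$. Either $\Hol(\cF)\in\mathrm{FP}$ or both of the following hold.
\begin{enumerate}
\item Under \#SETH, $\beta(\cF)\ge\sqrt2$.
\item Under \#ETH, $\Hol(\cF)$ is not computable in time $O(2^{c_qn/r^{e_q}})$, where $c_q>0$ and $e_q$ depend only on $q$.
\end{enumerate}
\end{theorem}

The constant $\sqrt2$ is best possible by Theorem~\ref{thm:main}.

Section~\ref{sec:cum} encodes \#$k$-SAT using an interaction between two wires. Each variable costs about two edges of the cut in general, and about one if the interaction generates a full matrix algebra. Section~\ref{sec:gap} obtains an interaction from every failing signature and proves Theorem~\ref{thm:gap}. For the eight-vertex model we then produce a full matrix algebra in three cases:
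\begin{description}
\item[Case I:] all weighted disequalities are available (Lemma~\ref{lem:diag});
\item[Case II:] after balancing, the entries of each pair have equal moduli, and all flattenings have rank at least three (Lemma~\ref{lem:equal});
\item[Case III:] all pairs are full and some flattening has rank two (Lemma~\ref{lem:ranktwo}). The exceptions here are two-strand or $\mathscr A$-transformable.
\end{description}
The lower bound $\beta(f)\ge2$ does not use Theorem~\ref{thm:Zhou}.

\section{Simulation via Cumulants}\label{sec:cum}

Fix a clone $\cC$. For subspaces $W_1,\dots,W_n$ whose projectors are in $\cC$, let $\g(W_1,\dots,W_n)$ be the Lie algebra of $\cC\cap\mathrm{GL}(W_1\otimes\dots\otimes W_n)$. Write $\g_n$ when all $W_j$ equal $W$. Let $\tau$ be the normalized trace, so $\tau(I)=1$.

The \emph{basic operations} are permuting factors, tensoring with $I$, applying $\tau$ to one factor, and merging two factors on the same space by $A\otimes B\mapsto AB$. Each is a linear gadget construction that sends the identity to the identity. So each preserves these Lie algebras.

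Suppose $H$ and $H'$ belong to such Lie algebras, share exactly one factor $W$, and have zero partial trace on it. Then their \emph{contraction} $\tau_W(HH')$ is in the Lie algebra of the remaining factors. Indeed, $\log\tau_W(e^{sH}e^{tH'})$ is in that Lie algebra for small $s,t$, and the contraction is its coefficient of $st$.

\begin{definition}
An \emph{interaction} on a bundle $X$ is a pair $(W,L)$ as follows. The projector onto $W\subseteq X$ is in $\cC$, and $L$ is a nonzero real space of traceless Hermitian operators on $W$ with
\[
\Theta_L:=\sum_jA_j\otimes A_j\in\g_2 .
\]
Here $(A_j)$ is an orthonormal basis of $L$ for the inner product $\tau(AB)$.
\end{definition}

\begin{lemma}\label{lem:schmidt}
Let $H\in\g(W,W')$ be Hermitian. Write its component that is traceless on both factors as $H_0=\sum_j\mu_jA_j\otimes B_j$, with $\mu_j>0$ and orthonormal Hermitian families $(A_j)$, $(B_j)$. If $H_0\ne0$, then $(W,\operatorname{span}_{\mathbb R}\{A_j\})$ is an interaction. In particular, there is an interaction if $\cC$ contains a positive semidefinite $M$ with support $W\otimes W'$ that is not a tensor product.
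\end{lemma}
\begin{proof}
Basic operations and linear combinations give $H_0$. Contracting two copies over $W'$, and then repeatedly over $W$, gives $\sum_j\mu_j^{2k}A_j\otimes A_j$ for all $k\ge1$. Their span contains $\sum_jA_j\otimes A_j$. For the last claim, the marginals of $M$ give the two projectors, and we take $H=\log M$ by Lemma~\ref{lem:powers}. If $H_0$ were zero, $M$ would be a tensor product.
\end{proof}

\begin{lemma}\label{lem:split}
Every interaction has an orthogonal decomposition $L=\bigoplus_iL_i$ into nonzero subspaces with the following properties. The unital complex algebras $\cA_i$ generated by the $L_i$ commute with each other, $\tau(\prod_iA_i)=\prod_i\tau(A_i)$ for $A_i\in\cA_i$, and $\sum_i\Theta_{L_i}^{\otimes j}\in\g_{2j}$ for all $j\ge1$.
\end{lemma}
\begin{proof}
Let $\cS_k$ be the set of real tensors in $L^{\otimes k}$ that lie in $\g_k$. We identify them with $k$-linear forms on $L$. These spaces are closed under permuting indices and under contracting two tensors along one or more indices.

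Define the ordered cumulants by
\[
\kappa_k(A_1,\dots,A_k)=[t_1\cdots t_k]\ \log\tau(e^{t_1A_1}\cdots e^{t_kA_k}).
\]
Let $\Theta^{0j}$ be $\Theta_L$ acting on factors $0$ and $j$. The coefficient of $t_1\cdots t_k$ in $\log\tau_0(e^{t_1\Theta^{01}}\cdots e^{t_k\Theta^{0k}})$ lies in $\g_k$. It equals the tensor $\kappa_k$, since modulo all $t_j^2$ each of the factors $1,\dots,k$ carries at most one operator, and these commute. Reversing the arguments conjugates $\kappa_k$. So its real part, imaginary part and symmetrization lie in $\cS_k$.

For $0\ne A\in L$, the real analytic function $\log\tau(e^{tA})$ grows at most linearly and has positive second derivative at $0$. It is therefore not a polynomial of degree at most two, and
\begin{equation}\label{eq:cum}
\kappa_k(A,\dots,A)\ne0\quad\text{for some }k\ge3.
\end{equation}

Let $U\subseteq\End(L)$ be the span of all matrices $S(\cdot,\cdot,B_3,\dots,B_k)$ with $S\in\cS_k$, $k\ge3$ and $B_j\in L$. It is closed under transposition and, by contraction, under multiplication. Its common kernel is zero by \eqref{eq:cum}. Hence $U$ is unital and equals its double commutant.

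Suppose $Q$ is antisymmetric and commutes with $U$. For every symmetric $S\in\cS_k$ with $k\ge3$,
\[
S(QA,B,C,\dots)=-S(A,QB,C,\dots)=S(A,B,QC,\dots)=-S(QA,B,C,\dots).
\]
So $Q=0$ by \eqref{eq:cum}. The commutant of $U$ is closed under transposition, so it consists of symmetric matrices. It is thus commutative and is spanned by the projectors of an orthogonal decomposition $L=\bigoplus_iL_i$. Therefore $U=\bigoplus_i\End(L_i)$.

Contracting two copies of $S$ along indices $3,\dots,k$ gives an element of $\cS_4$ that is positive semidefinite on $L\otimes L$. Some finite sum of these has image $U$. The projector onto $U$ is a polynomial in this sum without constant term, so it lies in $\cS_4$. After permuting indices, it is $\sum_i\Theta_{L_i}^{\otimes2}$. Contracting copies of it along single indices gives the higher powers.

Every cumulant with arguments from two different $L_i$ vanishes. For $k\ge3$ this follows from the form of $U$, and for $k=2$ from orthogonality. The trace of a word is the sum, over set partitions of its positions, of the products of the cumulants of the blocks. So the trace of a word in $\bigcup_iL_i$ is the product of the traces of its subwords in the individual $L_i$. In particular $\tau([A,B][A,B]^*)=0$ when $A,B$ come from different summands, and then $[A,B]=0$.
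\end{proof}

Let $\cR_n\subseteq\bigoplus_i\cA_i^{\otimes n}$ be the span of all tuples obtained from $(\Theta_{L_i}^{\otimes j})_i$, $j\ge0$, by basic operations. These spaces are closed under componentwise tensor products, products and adjoints. By Lemma~\ref{lem:split}, $\sum_ih_i\in\g_n$ for all $h\in\cR_n$.

The space $\cR_0$ is a unital algebra of functions of $i$. Let $J$ be the support of a minimal idempotent, numbered so that $1\in J$, and put $s=|J|$. Every element of $\cR_0$ is constant on $J$. Define
\[
\Gamma(h)=\prod_{i\in J}h_i,\qquad \cR'_n=\{h_1:h\in\cR_n\}.
\]
Let $\theta=4$ if $\cA_1$ is isomorphic to a full matrix algebra, and $\theta=2$ otherwise.

\begin{lemma}\label{lem:algebra}
We have $\Gamma(h)\in\cC$ for all $h\in\cR_n$. The map $\Gamma$ commutes with tensor products and basic operations. Moreover, $\dim\cR'_m\ge\theta^m/(2m+1)^2$.
\end{lemma}
\begin{proof}
Multiplying $h$ by the indicator of $J$ shows that $\sum_{i\in J}h_i\in\g_n$. Its exponential is $\Gamma(e^h)$. The elements $e^h$ are Zariski dense in $\cR_n$, and $\Gamma$ is polynomial, which proves the first claim. The second follows from the commutation and trace properties in Lemma~\ref{lem:split}.

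Identify $A\otimes B$ with the map $C\mapsto A\,\tau(BC)$ on $\cA_1$. Then $\cR'_2$ is closed under composition. It contains $\sum_vv\otimes v^*$, where $v$ ranges over the words of length at most $j$ in an orthonormal basis of $L_1$. For large $j$ this map is positive definite, so $\cR'_2$ contains the identity map. In terms of the matrix units $e^\nu_{kl}$ of the simple summands of $\cA_1$, the identity map is
\[
\Xi=\sum_\nu c_\nu\sum_{k,l}e^\nu_{kl}\otimes e^\nu_{lk},\qquad c_\nu>0.
\]

If there are at least two summands, the support projector of $\Xi^2$ tests whether two factors lie in the same summand. Comparing factor $1$ with each other factor gives $2^{m-1}$ nonzero orthogonal projectors in $\cR'_m$. If there is one summand, its size is at least two and $\Xi$ is a multiple of the swap. Then $\cR'_m$ contains all permutations of $m$ factors. By Schur--Weyl duality their span has dimension at least the Catalan number $\binom{2m}{m}/(m+1)$.
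\end{proof}

\begin{lemma}\label{lem:sat}
Suppose $\cG\preceq\cF$ and $\cC(\cG)$ has an interaction on a single wire. For all $k$ and $\epsilon>0$ there are a constant $C$, complex values for $\lambda$, and an algorithm as follows. Given a $k$-CNF formula $\varphi$ with $N$ variables, $M$ clauses and $\#\varphi$ solutions, it outputs in time $O(2^{\epsilon(N+M)})$ an expansion over $\cF$ with
\begin{equation}\label{eq:sat}
\sum_jm_j(\lambda)\Hol_{\Omega_j}=(\#\varphi)^s .
\end{equation}
The size is at most $C(N+M)$, and the width is at most $(1+\epsilon)2N/\log_2\theta+C$.
\end{lemma}
\begin{proof}
Choose $m,\ell$ with $2^\ell\le\dim\cR'_m$ and $m\le(1+\epsilon)\ell/\log_2\theta$. Take $E_u\in\cR'_m$, for $u\in\{0,1\}^\ell$, with $\tau(E_u^*E_v)=\delta_{uv}$. Regard $E_u$ as a vector on a bundle of $2m$ wires, and $E_u^*$ as its dual vector.

Split the variables into groups of $\ell$, padding the last with constants. Each group gets a start vertex $\sum_uE_u$ and an end vertex $\sum_uE_u^*$, summed over its assignments. A clause meeting $j$ groups gets the vertex
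\[
\sum E_{u_1}\otimes E_{u_1}^*\otimes\dots\otimes E_{u_j}\otimes E_{u_j}^*,
\]
summed over the assignments to these groups that satisfy it. Order the vertices as starts, clauses, ends. Route each group along a path through its vertices, using one bundle per step. The width is at most $2m\lceil N/\ell\rceil$. With normalized traces, the value is $\#\varphi$.

The labels come from a fixed finite list, and each is $h_1$ for some $h\in\cR_n$. Replace it by $\Gamma(h)\in\cC(\cG)$. By Lemma~\ref{lem:algebra}, and because elements of $\cR_0$ are constant on $J$, the value becomes $(\#\varphi)^s$ times a known power of $\dim W$. Now apply Lemma~\ref{lem:block} and $\cG\preceq\cF$.
\end{proof}

For a fixed algorithm, the identities \eqref{eq:sat} are polynomial equations over $\mathbb Z$ in $\lambda$ and the entries of $\cF$. If $\cF$ is algebraic, the Nullstellensatz therefore lets us choose $\lambda$ algebraic. We can then evaluate the expansion in a fixed number field and recover $\#\varphi$ as the nonnegative $s$-th root.

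\begin{corollary}\label{cor:seth}
In Lemma~\ref{lem:sat}, if $\cF$ is algebraic and \#SETH holds, then $\beta(\cF)\ge\sqrt\theta$.
\end{corollary}
\begin{proof}
Suppose some base $B<\sqrt\theta$ is achievable. Fix $\delta>0$ with $2^{2\delta}B^{2(1+\delta)/\log_2\theta}<2$. For any $k$, sparsify with parameter $\delta$. Then apply Lemma~\ref{lem:sat} with $\epsilon$ so small that $\epsilon(N+M)\le\delta N$. This solves \#$k$-SAT with a base less than $2$ that does not depend on $k$.
\end{proof}

\section{From Unmatched States to the Gap Theorem}\label{sec:gap}

The next proof begins with the Perron--Frobenius theory of completely positive maps (cf.~\cite{EH}). We derive the part that we need.

\begin{lemma}\label{lem:unmatched}
Let $\rho$ be an unmatched state on $X\otimes Y$. There is a projector $P$ such that $\{\rho,P\}\preceq\{\rho\}$ and $\cC(\rho,P)$ has an interaction on $X$.
\end{lemma}
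\begin{proof}
Restrict $X,Y$ to the supports of the marginals. Write $\rho=\sum_j|K'_j\rangle\langle K'_j|$ with $K'_j:Y^*\to X$. Put
\[
\alpha=\Big(\sum_jK'_j{K'_j}^*\Big)^{1/2},\qquad \gamma=\Big(\sum_j{K'_j}^*K'_j\Big)^{1/2},\qquad K_j=\alpha^{-1/2}K'_j\gamma^{-1/2}.
\]
Let $\Lambda(D)=\sum_jK_jDK_j^*$, and let $\Lambda^*$ be its Hilbert--Schmidt adjoint. Then $\Lambda(\gamma)=\alpha$ and $\Lambda^*(\alpha)=\gamma$. By Lemma~\ref{lem:powers}, the signatures $\Lambda$, $\Lambda^*$ and $T=\Lambda\Lambda^*$ lie in $\cC(\rho)$.

If $\Lambda(v\gamma)=u\alpha$, expanding the squares gives
\[
\sum_j\|\alpha^{1/2}(uK_j-K_jv)\gamma^{1/2}\|^2=\tr(\gamma v\gamma v^*)-\tr(\alpha u\alpha u^*).
\]
The symmetric identity holds for $\Lambda^*$. Hence the spectrum of the positive semidefinite map $T$ lies in $[0,1]$. Moreover, every fixed point of $T$ is $u\alpha$ for some $(u,v)$ in the $*$-algebra
\[
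\mathcal M=\{(u,v):uK_j=K_jv\text{ and }vK_j^*=K_j^*u\text{ for all }j\}.
\]

Write $\mathcal M=\bigoplus_i\End(A_i)$. Correspondingly, $X=\bigoplus_iA_i\otimes B_i$, $Y^*=\bigoplus_iA_i\otimes C_i$, and $K_j=\bigoplus_iI\otimes K_{j,i}$. All $B_i,C_i$ are nonzero because $\alpha,\gamma$ are invertible. Let $P_i$ project onto $A_i\otimes B_i$. On $P_k\End(X)P_l$, the map $T$ acts as $\mathrm{id}\otimes T_{kl}$.

Compressing $\alpha$ by a rank-one projector on $A_i$ gives a positive definite fixed point $\alpha_i$ of $T_{ii}$. Normalize it by $\|\alpha_i\|=1$. Counting dimensions shows that the fixed space of $T$ is exactly $\bigoplus_i\End(A_i)\otimes\alpha_i$. Thus $\alpha=\bigoplus_i\xi_i\otimes\alpha_i$ and $\gamma=\Lambda^*(\alpha)=\bigoplus_i\xi_i\otimes\gamma_i$, with positive definite factors and $\gamma_i=\sum_jK_{j,i}^*\alpha_iK_{j,i}$. Also
\[
T^\infty(D):=\lim_nT^n(D)=\bigoplus_i\tr_{B_i}\big(D_{ii}(I\otimes\alpha_i)\big)\otimes\alpha_i .
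\]

If $T=T^\infty$, then $\Lambda=T^\infty\Lambda$ sends $D$ to $\bigoplus_i\tr_{C_i}(D_{ii}(I\otimes\gamma_i))\otimes\alpha_i$. Undoing the normalization gives
\[
\rho=\bigoplus_i|\xi_i\rangle\langle\xi_i|\otimes\alpha_i^2\otimes(\gamma_i^2)^{\mathsf T},
\]
which is matched. So $T$ has an eigenvalue in $(0,1)$.

Regrouping ports turns a map $D\mapsto\sum_jG_jDG_j^*$ into the operator $\sum_jG_j\otimes G_j^*$ on $X\otimes X$. Let $R_n\in\cC(\rho)$ arise in this way from $T^n$. Then
\[
R_\infty=\bigoplus_iI\otimes(\alpha_i\otimes\alpha_i)\,\mathrm{Swap}_{B_i},\qquad
S:=R_\infty(R_\infty^2)^{-1/2}=\bigoplus_iI\otimes\mathrm{Swap}_{B_i}.
\]
So $S^2=\sum_iP_i\otimes P_i$ is in $\cC(\rho)$, and Lemma~\ref{lem:pin} lets us take any one $P_i$ as $P$. There are two cases.

\emph{Some $T_{ii}$ has an eigenvalue in $(0,1)$.} Let $(D_j)$ be a Hermitian orthonormal eigenbasis of $T_{ii}$, with eigenvalues $\mu_j$. Then
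\[
(P_i\otimes P_i)R_nS=I\otimes\sum_j\mu_j^nD_j\otimes D_j .
\]
This Hermitian operator has at least two nonzero terms, so it is not a tensor product of operators on the two copies of $X$. It tends to $I\otimes\alpha_i\otimes\alpha_i$, so it is positive definite on $(A_i\otimes B_i)^{\otimes2}$ for large $n$. Lemma~\ref{lem:schmidt} applies.

\emph{Some $T_{ii'}$ with $i\ne i'$ is nonzero.} Let $m_{kl}\ge0$ be the trace of $T^n$ on $P_k\End(X)P_l$. The matrix $m$ is symmetric and has $m_{ii'}>0$. It tends to a positive diagonal matrix, so we fix $n$ for which it is nonsingular. Close $T^n$ into two loops and attach a copy of $S^2$ to each. This realizes $\sum_{k,l}m_{kl}P_k\otimes P_l$.

Contracting copies of this operator replaces $m$ by $m(\Delta m)^j$, where $\Delta=\diag(\tr P_k)$. Let $\mathcal I$ be the connected component of $i$ in the graph of $m$. For large $j$, the new matrix is nonsingular and entrywise positive on $\mathcal I\times\mathcal I$. Closing one factor with $P_i$ and taking the support gives $\sum_{k\in\mathcal I}P_k$. Restrict both factors by this projector. The result is positive definite on a product space, and it is not a tensor product because $|\mathcal I|\ge2$. Lemma~\ref{lem:schmidt} applies again.
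\end{proof}

\begin{lemma}\label{lem:entropy}
If a clone has an interaction on some bundle, then it contains an unmatched state on $V\otimes Y$ with $V$ a single wire.
\end{lemma}
\begin{proof}
For small real $t$, Lemmas~\ref{lem:split} and~\ref{lem:algebra} show that
\[
\rho_t=(\dim W)^{-2}\prod_{i\in J}(I+t\Theta_{L_i})
\]
is a state in the clone, and that both its marginals on $W$ equal $I/\dim W$. Its entropy $\mathsf H(\rho_t)=-\tr\rho_t\log\rho_t$ is continuous and has a strict maximum at $t=0$. So it takes infinitely many values.

List the wires of $\rho_t$ as $V_1,\dots,V_n$. Suppose that for all $j\ge2$ and all small $t$, the marginal on $V_j\otimes(V_1\otimes\dots\otimes V_{j-1})$ is matched. In the notation of \eqref{eq:matched},
\[
\mathsf H(V_1\cdots V_j)-\mathsf H(V_1\cdots V_{j-1})=\sum_ip_i\big(\mathsf H(\mu_i)-\mathsf H(\eta_i)\big).
\]
The marginal on $V_j$ is $\bigoplus_ip_i\eta_i\otimes\mu_i$, and it does not depend on $t$. Its nonzero eigenvalues can be arranged into rectangular arrays in only finitely many ways. The arrangement determines each $p_i$ and the spectra of $\eta_i,\mu_i$, by row and column sums. So each difference takes finitely many values. Then so does $\mathsf H(\rho_t)$, a contradiction.
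\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $F$ be any failing signature with complex entries, and let $\rho\in\cC(\widehat F)$ be unmatched. Apply Lemma~\ref{lem:unmatched}, then Lemma~\ref{lem:entropy}, then Lemma~\ref{lem:unmatched} again. With Lemma~\ref{lem:block}, this gives
\[
\{\rho',P'\}\preceq\{\rho'\}\preceq\{\rho,P\}\preceq\{\rho\}\preceq\{\widehat F\}\preceq\{F\},
\]
where $\cC(\rho',P')$ has an interaction on a single wire. If $\Hol(\cF)\notin\mathrm{FP}$, then some $\cF$-gate $F$ fails by Theorem~\ref{thm:Zhou}. Corollary~\ref{cor:seth} proves part~1.

For part~2, let $\mathcal U\subseteq\mathbb C^{q^4}$ be the open set of failing signatures. Apply Lemma~\ref{lem:sat} to each $F\in\mathcal U$ with $k=3$ and $\epsilon=c_0/2$. Only countably many triples (algorithm, $C$, $s$) with integer $C$ can arise. For each triple, the pairs $(F,\lambda)$ satisfying \eqref{eq:sat} for all $\varphi$ form a Zariski closed set. By Chevalley's theorem, its projection to the coordinates of $F$ is constructible.

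These countably many constructible sets cover $\mathcal U$, and hence finitely many do. Indeed, a nonempty open subset of an irreducible complex variety is not covered by countably many proper closed subsets. So one of the sets contains a dense open subset, and we induct on the dimension of what remains. Let $C_q$ be the largest $C$ in a finite subcover, and put $c_q=c_0/(3C_q)$.

Now take a failing $\cF$-gate $F$ with at most $r^{e_q}$ vertices. Use a triple of the subcover that works for $F$, with algebraic $\lambda$. It reduces \#3-SAT to $O(2^{c_0(N+M)/2})$ grids over $\cF$, each with at most $C_qr^{e_q}(N+M)$ vertices. An algorithm running in time $O(2^{c_qn/r^{e_q}})$ would solve \#3-SAT in time $2^{5c_0(N+M)/6}(N+M)^{O(1)}$. This contradicts \#ETH.
\end{proof}

\section{At Least Three Nonempty Pairs}

We return to the eight-vertex model. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, with $\sigma_3$ diagonal. Call $f$ \emph{rich} if, for some inner product on $\mathbb C^2$, the clone $\cC(f)$ has an interaction $(\mathbb C^2,L)$ on a single wire with $\dim L\ge2$.

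Linearly independent traceless Hermitian $2\times2$ matrices do not commute. So for such an interaction Lemma~\ref{lem:split} gives one summand, and $\cA_1=\End(\mathbb C^2)$. By Corollary~\ref{cor:seth}, a rich algebraic $f$ has $\beta(f)=2$ under \#SETH.

In this section we assume:
\begin{equation}\label{eq:star}
\text{at most one pair of $f$ is empty, and at least one is full.}
\end{equation}

Written as $\pm1$ vectors, the even-weight strings are $\pm v_0,\dots,\pm v_3$, where the $v_j$ are orthogonal. Hence diagonal matrices of determinant one on the four ports can multiply the two entries of the $j$-th pair by $s_j$ and $s_j^{-1}$, for arbitrary nonzero $s_0,\dots,s_3$. These matrices are unitary when all $|s_j|=1$. A weighted disequality $(0,1,t,0)^{\mathsf T}$, viewed as an operator, is a diagonal matrix.

\begin{lemma}\label{lem:diag}
If $f$ satisfies \eqref{eq:star} and $\cC(f)$ contains all diagonal $2\times2$ matrices, then $f$ is rich.
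\end{lemma}
\begin{proof}
Choose strings from the support of $f$, at most one from each pair. By scaling and taking a limit, $\cC(f)$ contains every signature supported on the chosen strings.

Three strings from different inner pairs, viewed as edges of $K_4$, form a star or a triangle. We claim that both kinds of support are available. If $a=0$, choose a string from each inner pair. Replacing the string of a full pair by its complement changes the kind.

If $a\ne0$, we may assume $b\ne0$. Take the indicators of $\{0000,0011\}$ and $\{1111,0011\}$ and join their constant ports. This gives $(=_2)^{\otimes2}$, with which we can flip any even set of variables. Three strings from different pairs can be flipped into the three inner pairs. Flipping all four variables then changes the kind. This proves the claim.

A star has one port fixed to $1$ and exactly one $1$ on the other three ports. A triangle has the complementary description. Join their fixed ports and one further port of each. With suitable weights, the result is
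\[
I\otimes I+t\mat{0&1\\0&0}\otimes\mat{0&0\\1&0}
\]
for any $t$. Differentiating and symmetrizing gives $\sigma_1\otimes\sigma_1+\sigma_2\otimes\sigma_2\in\g_2$.
\end{proof}

The next lemma uses the closed-orbit argument of~\cite[Theorem 2.1]{Zhou}.

\begin{lemma}\label{lem:adjoint}
Let $R\in\End(V_1\otimes V_2)$, where $V_1,V_2$ are distinct types. If $RR^*$ and $R^*R$ have the same partial trace over each factor, then $R^*\in\cC(R)$.
\end{lemma}
\begin{proof}
The hypothesis says that the norm is stationary at $R$ on its orbit under $\mathrm{GL}(V_1)\times\mathrm{GL}(V_2)$. By Kempf--Ness~\cite{KN}, the orbit is closed and the stabilizer is closed under adjoints. So the stabilizer fixes $R^*$, and $gRg^{-1}\mapsto gR^*g^{-1}$ is a regular map on the orbit. By reductivity it extends to an equivariant polynomial map. By the first fundamental theorem of invariant theory, its value $R^*$ is a linear combination of $R$-gates.

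The hypothesis also holds for $R^{\otimes k}$ on $V_1^{\otimes k}\otimes V_2^{\otimes k}$, whose gates are the $k$-th tensor powers of the $R$-gates. Now use \eqref{eq:clone}.
\end{proof}

\begin{lemma}\label{lem:equal}
Suppose $f$ satisfies \eqref{eq:star}, some inner pair is not half, and $f$ is not rich. Then all four pairs are full, the entries of each pair have equal moduli, and some flattening has rank two.
\end{lemma}
\begin{proof}
Assume $(c,z)$ is not half. As an operator on the wires $(1,3)$ and $(2,4)$, the signature $f$ is
\[
\mat{b&0&0&a\\0&d&c&0\\0&z&w&0\\a&0&0&y}.
\]
Conjugate by $\diag(1,t)\otimes\diag(1,t^{-1})$ so that the entries in the positions of $c,z$ have equal moduli. The other entries do not change. Call the result $R$. Its matrix of moduli is symmetric, and by parity the partial traces of $RR^*$ and $R^*R$ are diagonal. So Lemma~\ref{lem:adjoint} applies. Joining ports of $R$ to those of its adjoint shows that $\cC(R)$ contains all marginals of $|R\rangle\langle R|$. Undoing the diagonal changes of basis maps $\cC(R)$ into $\cC(f)$.

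The four one-port marginals are diagonal, and they are positive definite since some pair is full. If one were not scalar, its powers would give all diagonal matrices, and $f$ would be rich by Lemma~\ref{lem:diag}. So they are scalar, which means $\sum_v|R(v)|^2v=0$, summed over the strings $\pm v_j$. Hence in each pair of $R$ the two entries have equal moduli.

Change the phases of the bases at the four ports so that these entries become equal, with values $p_0,\dots,p_3$. Now $R$ is fixed by each $\sigma_k^{\otimes4}$. So the marginal $\rho_j$ on ports $1$ and $j$ is a combination of $I$ and the $\sigma_k\otimes\sigma_k$. The ranks of $\rho_2,\rho_3,\rho_4$ are those of the flattenings of $f$.

If some $\rho_j$ has rank three, its support projector is $\frac14(3I+\sum_k\pm\sigma_k\otimes\sigma_k)$. Multiply two copies that share port $j$ and trace out that port. This gives a multiple of the positive definite operator $9I+\sum_k\sigma_k\otimes\sigma_k$. Lemma~\ref{lem:schmidt}, applied to its logarithm, shows that $f$ is rich.

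Suppose all three have rank four. Each $\log\rho_j$ is a combination of $I$ and the $\sigma_k\otimes\sigma_k$. If two different indices $k$ occur among the three logarithms, Lemma~\ref{lem:schmidt} on port $1$ shows that $f$ is rich. Otherwise, after the same Clifford change of basis at all ports, only $k=3$ can occur. The signature is still fixed by each $\sigma_k^{\otimes4}$, and we again call its values $p_0,\dots,p_3$. All $\rho_j$ are now diagonal. Their off-diagonal entries include the six numbers $2\operatorname{Re}(p_k\overline{p_l})$ with $k<l$. So the $p_k$ are pairwise orthogonal in $\mathbb C\cong\mathbb R^2$, and at most two are nonzero. This contradicts the assumption that all ranks are four.

Thus no pair is half, and some flattening has rank at most two. If exactly one pair were empty, every flattening would have rank at least three. So all pairs are full and that rank is two. We have shown $|b|=|y|$ and $|d|=|w|$. Starting from another inner pair gives $|c|=|z|$.
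\end{proof}

\section{Flattenings of Rank Two and the Trichotomy}

\begin{lemma}\label{lem:ranktwo}
Suppose all pairs of $f$ are full, the entries of each pair have equal moduli, and some flattening has rank two. Then $f$ is rich, two-strand or $\mathscr A$-transformable.
\end{lemma}
\begin{proof}
We may assume $ax=by$ and $cz=dw$. Solve
\[
t_1t_2=y/a,\qquad t_1/t_2=w/c,\qquad t_3t_4=b/a,\qquad t_3/t_4=d/c.
\]
Then $f=a\,[\zeta;t_1,t_2,t_3,t_4]$ for some $\zeta$, and the equal moduli force all $|t_i|=1$. Dropping the scalar,
\[
f=u_{12}\otimes u_{34}+\zeta\,v_{12}\otimes v_{34},\qquad u_{ij}=(1,0,0,t_it_j)^{\mathsf T},\quad v_{ij}=(0,t_j,t_i,0)^{\mathsf T}.
\]
Suppose $f$ is neither two-strand nor rich. After swaps within $\{1,2\}$ and $\{3,4\}$, we have $t_1^2\ne t_3^2$.

Form a chain of copies of $f$ by joining these pairs of ports. The result has the same form. Its parameter is the product of one factor $\zeta$ per copy and one factor
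\begin{equation}\label{eq:joint}
\frac{t_it_l+t_jt_k}{t_it_j+t_kt_l}
\end{equation}
for each joint of ports $(i,j)$ with ports $(k,l)$, provided the denominators are nonzero. A joint of like ports has factor $1$.

\medskip\noindent\textbf{Claim.} \emph{If $[\zeta';t_1,t'_2,t_3,t'_4]\in\cC(f)$ with $\zeta't'_2t'_4\ne0$, then $|\zeta'|=1$.}

Suppose not, and let $u,v$ be the two binary factors of this signature on ports $1,2$. Chains with like joints give $u\otimes u+\zeta'^{2n}v\otimes v$ for all $n\ge1$. Hence the clone contains $u\otimes u+t\,v\otimes v$ for all $t$. Regard $u,v$ as operators on one wire. Then $vu^{-1}$ is the Hermitian matrix $S_1=\mat{0&1/t_1\\t_1&0}$. By Lemma~\ref{lem:powers}, $S_1\otimes S_1\in\g_2$. Likewise $S_3\otimes S_3\in\g_2$ for $S_3=\mat{0&1/t_3\\t_3&0}$. The matrices $S_1,S_3$ are linearly independent. Lemma~\ref{lem:schmidt}, applied to $S_1\otimes S_1+S_3\otimes S_3$, shows that $f$ is rich. This proves the claim.

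\medskip
In particular $|\zeta|=1$. Join ports $2,4$ of one copy of $f$ to the same ports of another. The result is a multiple of $[\operatorname{Re}\zeta;t_1,t_1,t_3,t_3]$ unless $\operatorname{Re}\zeta=0$. By the claim, $\zeta^4=1$.

Any one joint can be extended by like joints to a chain with ends $(1,2)$ and $(3,4)$. So every finite nonzero factor \eqref{eq:joint} has modulus $1$. The joint of $(1,2)$ with $(2,1)$ has factor $\operatorname{Re}(t_1/t_2)$. Thus $(t_1/t_2)^4=1$, and similarly $(t_3/t_4)^4=1$.

If $t_2/t_1=t_4/t_3$, the joint of $(1,2)$ with $(3,4)$ has factor $1/\operatorname{Re}(t_1/t_3)$. So $(t_1/t_3)^4=1$. If the two ratios differ, one of them is not $-1$, and a loop on that pair of ports realizes one of $v_{12},v_{34}$. Attaching it to the like ports of $f$ realizes the other. Attaching these binary signatures to port $4$ changes $t_4$ to $t_3t_2/t_1$. The same argument then gives $(t_1/t_3)^4=1$.

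After the holographic transformation $\diag(1,1/t_1)$, all five parameters are powers of $\mathfrak i$. Since $x_1\oplus x_2=x_1+x_2-2x_1x_2$, the signature is then in $\mathscr A$. The transformation preserves $\ne_2$ up to a scalar.
\end{proof}

\begin{lemma}\label{lem:alg}
If $f$ is two-strand, then $\Hol(\ne_2\mid f)$ is computable in time $2^{\omega/2}n^{O(1)}$.
\end{lemma}
\begin{proof}
If two pairs are empty, the variables split into two couples, and the sum of each couple modulo $2$ is constant on the support. In the second family, use the basis $(1,\pm t_1)^{\mathsf T}$. The edge matrix becomes diagonal. Since $u_{ij}\pm v_{ij}=(1,\pm t_i)^{\mathsf T}\otimes(1,\pm t_j)^{\mathsf T}$, the same support property holds.

Following the couples partitions the edges into closed strands, each with at most two consistent assignments. A strand crosses a cut an even number of times, so at most $\omega/2$ strands cross each cut. Run the transfer matrix on the assignments of these strands.
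\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Theorem~\ref{thm:CF}, Lemma~\ref{lem:alg} and the transfer matrix. Under either hypothesis, a hard $f$ gives a problem outside FP. So Theorem~\ref{thm:gap}, with $q=2$ and $r=4$, gives the constant $c_*$ and the bound $\beta(f)\ge\sqrt2$.

Let $f$ be hard and not two-strand. At most one pair is empty, and by Theorem~\ref{thm:CF} some pair is full. If some inner pair is not half, then $f$ is rich by Lemmas~\ref{lem:equal} and~\ref{lem:ranktwo}. So $\beta(f)=2$.

Otherwise $a\ne0$, and we may assume $z=w=0$, $cd\ne0$ and $by=0$. As in~\cite{CF}, join ports $2,1$ of one copy of $f$ to ports $1,2$ of another. With a suitable order of the variables, the resulting signature matrix is
\[
\mat{2ay&0&0&a^2\\0&cd&d^2&0\\0&c^2&cd&0\\a^2&0&0&2ab}.
\]
Its outer entries have product zero, so we may set both to zero. The new signature $f'$ has three full pairs and one empty pair, and it is rich by Lemma~\ref{lem:equal}. Since $\{f'\}\preceq\{f\}$, Corollary~\ref{cor:seth} gives $\beta(f)=2$.
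\end{proof}

\section{A Sample of Problems}

The values of $\beta$ below assume \#SETH.

\medskip\noindent\textbf{Problem:} Eulerian orientations.\\
\textbf{Input:} A 4-regular multigraph with a layout.\\
\textbf{Output:} The number of orientations with all in-degrees equal to two.

Here $a=0$ and all inner entries are $1$. The signature is rich by Lemma~\ref{lem:equal}, so $\beta=2$.

\medskip\noindent\textbf{Problem:} The zero-field model with $a=x=b=y=1$, $c=z=2$ and $d=w=t$.\\
\textbf{Input:} A signature grid with a layout.\\
\textbf{Output:} Its partition function.

For $t=2$, the signature is $[2;1,1,1,1]$. The chains in Lemma~\ref{lem:ranktwo} give an interaction, so $\beta=\sqrt2$ by Corollary~\ref{cor:seth} and Lemma~\ref{lem:alg}. For every other positive algebraic $t$, no flattening has rank two, and $\beta=2$.

\medskip\noindent\textbf{Problem:} $\Hol(\ne_2\mid g\otimes[1,0]^{\otimes r},[0,1])$, where $g$ is the signature of the first problem.\\
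\textbf{Input:} A signature grid with $n$ vertices.\\
\textbf{Output:} Its partition function.

This problem is \#P-hard. A grid of nonzero value has $r$ unary vertices for each copy of $g$, so the problem is solvable in time $2^{O(n/r)}n^{O(1)}$. The exponent in Theorem~\ref{thm:gap} must therefore depend on the arity.

\medskip
We have not determined the exact value of $\beta(\cF)$ for general signature sets. Our reductions also do not preserve planarity, so they give no tight bound for the planar model.

\end{document}
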